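\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Cp}{\operatorname{Cap}}

\begin{document}

\title{Which trees are transient in a heavy-tailed random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random walk on an arbitrary infinite tree is studied whose log-conductances are sums of i.i.d.\ increments along the branches. The environment is critical: a sum of $n$ increments takes each sign with probability bounded away from zero. No moments are assumed. A necessary and sufficient condition for transience is found in terms of a nonlinear capacity of the tree. For stable increments of index less than two and positivity parameter $\rho$, the condition changes its form at $\rho=1/2$. For $\rho\le 1/2$ no classical capacity, in any gauge, describes transience.
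\end{abstract}

\section{Introduction}

Let $\Gamma$ be a locally finite tree with root $o$ in which every vertex has a child. We write $|\sigma|$ for the level of a vertex, $\sigma^-$ for its parent, $\Gamma_n$ for the $n$th level, and $\sigma\le\tau$ if $\sigma$ lies on the path from $o$ to $\tau$. The tree is \emph{spherically symmetric} if the number of children depends on the level only. A \emph{ray} is an infinite path $\xi=(\xi_0,\xi_1,\ldots)$ with $\xi_n\in\Gamma_n$. A \emph{flow} is a function $\mu:\Gamma\to[0,\infty)$ whose value at each vertex is the sum of its values at the children. Flows are identified with finite measures on the set of rays.

Let $X(\sigma)$, $\sigma\ne o$, be independent copies of a real random variable $X$, and put
\[
S(\sigma):=\sum_{o<\tau\le\sigma}X(\tau),\qquad L(\sigma):=\min_{o\le\tau\le\sigma}S(\tau).
\]
Give the edge $(\sigma^-,\sigma)$ the conductance $e^{S(\sigma)}$. The \emph{random walk in random environment} (RWRE) leaves each vertex along an edge chosen with probability proportional to its conductance. It is transient if and only if the effective conductance $\mathcal C$ from $o$ to infinity is positive \cite{LyPe}.

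Along a fixed ray one sees the \emph{associated random walk} $S_0=0,S_1,\ldots$, with increments distributed as $X$. Set
\[
L_n:=\min(S_0,\ldots,S_n),\qquad p_n:=\PP(L_n\ge0).
\]
Lyons and Pemantle \cite{LP} proved that the RWRE is transient if the product of the branching number of $\Gamma$ and $\min_{0\le s\le1}\EE e^{sX}$ exceeds one, and recurrent if the product is less than one. For an oscillating associated walk the minimum equals one. Their theorem then leaves undecided all trees of branching number one, in particular all trees of subexponential growth.

Call a positive nonincreasing sequence $\phi$ a gauge. The tree has \emph{positive capacity in gauge} $\phi$ if some nonzero flow satisfies
\begin{equation}
\sum_{n\ge2}\Delta_n\sum_{\sigma\in\Gamma_n}\mu(\sigma)^2<\infty,\qquad \Delta_n:=\frac1{\phi(n)}-\frac1{\phi(n-1)}. \label{gauge}
\end{equation}
Pemantle and Peres \cite{PP} treated the case $\EE X=0$, $0<\EE X^2<\infty$. They showed that positive capacity in gauge $n^{-1/2}$ implies transience and that zero Hausdorff measure in this gauge implies recurrence. They also showed that the capacity condition is necessary for spherically symmetric trees obeying a growth restriction. Our subject is the case of infinite variance, where the answer turns out to be of a different kind.

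To state it, put
\[
V(x):=1+\sum_{k\ge1}\PP\bigl(S_k\ge -x,\ \max(S_1,\ldots,S_k)<0\bigr),\quad x\ge0,
\]
and $V(x):=0$ for $x<0$. For an oscillating walk $\EE V(x+X)=V(x)$ for $x\ge0$. Hence the formula
\[
\EE^+g(S_1,\ldots,S_n):=\EE\bigl[g(S_1,\ldots,S_n)V(S_n);L_n\ge0\bigr]
\]
defines a probability measure $\PP^+$, the law of the walk conditioned to stay nonnegative (see \cite{AGKV,BD}). For $t\ge0$ let
\[
\varphi_t(x):=\min\{1,tV(x)\},\qquad \Phi_n(t):=\EE^+\varphi_t(S_n).
\]
We define the potential of a flow and the capacity of the tree by
\begin{align*}
W_\mu(\xi)&:=\mu(o)+\sum_{n\ge1}\frac1n\,\Phi_n(\mu(\xi_n)),\\
\Cp(\Gamma)&:=\sup\{\mu(o):W_\mu(\xi)\le1\text{ for all rays }\xi\}.
\end{align*}

Two hypotheses will be used. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants.

1) \textit{Condition $A$.} There is $\delta>0$ such that $\PP(S_n>0)\ge\delta$ and $\PP(S_n<0)\ge\delta$ for all $n\ge1$.

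2) \textit{Condition $B$.} For some $\lambda_n>0$ the variables $S_n/\lambda_n$ converge in distribution to a stable law of index $\alpha<2$ giving mass $\rho\in(0,1)$ to $(0,\infty)$, and $p_n\asymp n^{\rho-1}$.

Condition $A$ forces the walk to oscillate. It follows from the Spitzer--Doney condition $\PP(S_n>0)\to\rho\in(0,1)$, and so it holds for every nondegenerate symmetric law and under Condition $B$. The last requirement in Condition $B$ is automatic if $X$ is symmetric or strictly stable.

\begin{theorem}\label{T1}
Assume Condition $A$. Then, with constants depending only on the law of $X$,
\begin{equation}
\EE\min\{1,\mathcal C\}\ \asymp\ \PP\bigl(S\ge0\text{ along some ray}\bigr)\ \asymp\ \Cp(\Gamma). \label{main}
\end{equation}
Moreover, $\Cp(\Gamma)>0$ if and only if some nonzero flow satisfies
\begin{equation}
\sum_{\sigma\ne o}\frac{\mu(\sigma)}{|\sigma|}\,\Phi_{|\sigma|}(\mu(\sigma))<\infty. \label{energy}
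\end{equation}
If such a flow exists, then a.s.\ the RWRE is transient and $\sum_ne^{-S(\xi_n)}<\infty$ for some ray. Otherwise, a.s.\ the RWRE is recurrent and $\inf_nS(\xi_n)=-\infty$ for every ray.
\end{theorem}

For centered increments of finite variance $\Phi_n(t)\asymp\min\{1,t\sqrt n\}$, and (\ref{energy}) reduces to the capacity condition of \cite{PP}. Heavy tails can destroy this linear form. Put $h(0):=0$ and, for $s>0$,
\[
h(s):=\begin{cases}s,&\rho>1/2,\\ s\log(2+1/s),&\rho=1/2,\\ s^{\rho/(1-\rho)},&\rho<1/2.\end{cases}
\]

\begin{theorem}\label{T2}
Assume Condition $B$. The RWRE is a.s.\ transient if and only if some nonzero flow satisfies
\begin{equation}
\sum_{\sigma\ne o}\frac{\mu(\sigma)}{|\sigma|}\,h\bigl(\mu(\sigma)|\sigma|^{1-\rho}\bigr)<\infty. \label{stable}
\end{equation}
For a spherically symmetric tree this is equivalent to
\begin{equation}
\sum_{n\ge1}\frac1n\,h\Bigl(\frac{n^{1-\rho}}{|\Gamma_n|}\Bigr)<\infty. \label{sym}
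\end{equation}
If $\rho\le1/2$, there is no gauge in which positive capacity is equivalent to transience, even among spherically symmetric trees.
\end{theorem}

For example, take a spherically symmetric tree with $|\Gamma_n|\asymp\sqrt n\,\log n\,(\log\log n)^b$ for large $n$. With standard normal increments the RWRE is transient for all $b>1$, by \cite{PP}. With standard Cauchy increments it is transient only for $b>2$. The sequence $p_n$ is the same in the two cases.

The proof starts from the idea of Vatutin and Dyakonova \cite{VD}, who described the number of long-lived families in a critical branching process in random environment by the future minimum of the associated walk under $\PP^+$. Their argument rests on two facts. A family survives with a probability governed by the bottleneck $e^{L_n}$, and the remote future affects the present only through the factor $V$ of the current height. We use the first fact to define a percolation on $\Gamma$. Our main step, Lemma \ref{L_harnack}, shows that the second fact remains true, up to constants, when the future is an arbitrary tree. Future minima under $\PP^+$ then supply the regularity of $\Phi_n$ needed to construct a flow.

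Several other tools have a history of their own. The comparison between conductance, capacity and percolation is due to Lyons \cite{Ly92}, and bottleneck bounds for the RWRE appear in \cite{Pe,PP}. Pemantle and Peres \cite{PP10} derived nonlinear capacities from concave recursions in their work on the Ising model, and Lemma \ref{L_upper} follows that pattern. The change of measure in Lemma \ref{L_lower} comes from Lyons \cite{Ly97} and Biggins and Kyprianou \cite{BK}. Earlier results and conjectures on rays of tree-indexed walks are surveyed in \cite{Pe95}. We do not treat laws violating Condition $A$, such as the laws with negative drift studied in \cite{Pe}.

\section{Auxiliary results}

Condition $A$ is assumed from now on. The letters $c,C$ stand for positive constants that depend only on the law of $X$ and may change from line to line. Numbered constants stay fixed. We often use Harris's inequality: nonnegative nondecreasing functions of independent real variables are nonnegatively correlated.

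The following facts are standard \cite[Ch.~XI, XII]{Fe}. The function $V$ is the renewal function of the strict descending ladder heights. It is nondecreasing, right-continuous, unbounded and subadditive on $\mathbb R$, so $\varphi_t$ is subadditive too. Call $j\ge0$ a \emph{record time} if $S_j=\max(S_0,\ldots,S_j)$. By time reversal,
\[
\PP(j\text{ is a record time},\,S_j\in\cdot\,)=\PP(L_j\ge0,\,S_j\in\cdot\,).
\]
We put
\[
\hat p_n:=\PP(S_1<0,\ldots,S_n<0),\qquad r_n:=\sum_{j=0}^{n-1}p_j,\qquad\zeta_n:=p_nV(S_n),
\]
with $\hat p_0=1$, and note that $p_{n+1}\ge\delta p_n$. The first lemma is classical in substance; see \cite{KMR} for a continuous-time analogue.

\begin{lemma}
For $1\le n\le N$ and $x\ge0$,
\begin{gather}
c\Bigl(\frac nN\Bigr)^{1-\delta}\le\frac{p_N}{p_n}\le C\Bigl(\frac nN\Bigr)^{\delta},\qquad r_n\le e\,n^{1-\delta},\qquad \hat p_n\ge\frac c{np_n}, \label{reg}\\
\tfrac12\min\{1,p_nV(x)\}\le\PP(L_n\ge-x)\le\delta^{-1}p_nV(x). \label{min}
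\end{gather}
\end{lemma}

\textbf{Proof.} Differentiating the Sparre Andersen identity
\[
\sum_{n\ge0}p_ns^n=\exp\Bigl(\sum_{k\ge1}\frac{s^k}k\PP(S_k\ge0)\Bigr)
\]
gives $np_n=\sum_{k=1}^n\PP(S_k\ge0)p_{n-k}$. Thus $\delta r_n\le np_n\le(1-\delta)r_n$, and $r_{n+1}/r_n$ lies between $1+\delta/n$ and $1+(1-\delta)/n$. The first two assertions in (\ref{reg}) follow by multiplication. The same identity for $\hat p_n$, with $\PP(S_k<0)$, gives $\sum_{j\le n}\hat p_j\le Cn\hat p_n$. Splitting at the last record time in $[0,2n]$, we obtain
\[
1=\sum_{j=0}^{2n}p_j\hat p_{2n-j}\le\hat p_nr_n+p_n\sum_{j\le n}\hat p_j\le Cnp_n\hat p_n .
\]

Let $G_1,G_2,\ldots$ be the gaps between strict descending ladder epochs, and let $\mathcal N$ be the index of the first ladder height below $-x$. Then $\EE\mathcal N=V(x)$, $\PP(G_1>n)=p_n$, and $\{L_n\ge-x\}=\{G_1+\cdots+G_{\mathcal N}>n\}$. Wald's identity yields
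\[
n\PP(L_n\ge-x)\le\EE\sum_{i\le\mathcal N}\min\{n,G_i\}=V(x)r_n\le\delta^{-1}np_nV(x).
\]
The number of $i\le\mathcal N$ with $G_i>n$ has mean $v:=p_nV(x)$. By the strong Markov property at the first such $i$, its mean given that it is positive is at most $1+v$. So it is positive with probability at least $v/(1+v)$, which completes the proof of (\ref{min}).

\begin{lemma}\label{L_sand}
For $n\ge1$ and every nondecreasing $g\ge0$,
\[
p_n\EE g(S_n)\le\EE[g(S_n);L_n\ge0]\le Cp_n\EE g(S_{2n}).
\]
If also $g(2x)\le4g(x)$ for all $x$, then $\EE g(S_{2n})\le8\,\EE g(S_n)$.
\end{lemma}

\textbf{Proof.} The left inequality is Harris's. For the right one it suffices to consider the indicator of a half-line $I$ unbounded above. Let $\pi:=\PP(S_n\in I\mid L_n\ge0)$. For $n\le j\le2n$,
\[
\PP(S_j\in I,L_j\ge0)\ge\delta\,\PP(S_n\in I,L_j\ge0)\ge\delta\pi p_j .
\]
The first step is Harris's inequality with the event $\{S_j-S_n\ge0\}$. The second is the same inequality for the functions $\mathbf 1_I(x)$ and $\PP(L_{j-n}\ge-x)$, where $x$ has the law of $S_n$ given $L_n\ge0$. Splitting at the last record time and using (\ref{reg}), we get
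\[
\PP\Bigl(\max_{j\le2n}S_j\in I\Bigr)\ge\sum_{j=n}^{2n}\delta\pi p_j\hat p_{2n-j}\ge\delta\pi\,np_{2n}\hat p_n\ge c\pi .
\]
The Markov property at the first entrance to $I$ bounds the left side by $\delta^{-1}\PP(S_{2n}\in I)$. The last assertion follows from $g(x+y)\le g(2\max\{x,y\})\le4g(x)+4g(y)$. The lemma is proved.

\medskip
The functions $V$, $V\varphi_t$ and $\varphi_t^2$ satisfy all the hypotheses of Lemma \ref{L_sand}. The first two give
\begin{equation}
c\le\EE\zeta_n\le1,\qquad \Phi_n(t)\asymp\EE\bigl[\zeta_n\min\{1,t\zeta_n/p_n\}\bigr],\qquad\Phi_{2n}(t)\le C\Phi_n(t). \label{free}
\end{equation}

\begin{lemma}\label{L_tail}
There is $s_0\ge1$ such that for all $n,N\ge1$ and $s\ge s_0$,
\begin{equation}
\EE\bigl[p_NV(S_n);\,p_NV(S_n)>s\bigr]\le C\,\frac nN\,s^{-\delta}. \label{tail}
\end{equation}
The sequence $\zeta_n$ is uniformly integrable, and $\PP(\zeta_n\ge c_0)\ge c_0$ for some $c_0>0$ and all $n\ge1$. For every $K>1$,
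\[
\kappa(K):=\tfrac12\liminf_{n\to\infty}\PP(\zeta_n\ge K)>0 .
\]
\end{lemma}

\textbf{Proof.} Let $I$ be a half-line unbounded above, $M\ge n$, and $v:=\lfloor M/n\rfloor\PP(S_n\in I)$. Choose $\lfloor M/n\rfloor$ disjoint blocks of $n$ steps among the first $M$ steps. Count the blocks whose sum lies in $I$ while the other $M-n$ steps have a nonnegative sum. This count has mean at least $\delta v$ and second moment at most $v+v^2$. Therefore
\begin{equation}
\PP(S_M\in I)\ge\frac{\delta^2v}{1+v}. \label{blocks}
\end{equation}
Take $D:=2/\delta^2$ and $I=\{x:p_MV(x)>D\}$. Since $\EE\zeta_M\le1$, the left side is at most $\delta^2/2$, so $v\le1$. Thus
\begin{equation}
\PP\bigl(p_MV(S_n)>D\bigr)\le2n/M, \label{weak}
\end{equation}
which is trivially true for $M<n$ as well. By (\ref{reg}), for a small $c$ and all large $s$ the integer $M=\lfloor cNs^{1/(1-\delta)}\rfloor$ satisfies $M\ge N$ and $p_M\ge Dp_N/s$. Hence $\PP(p_NV(S_n)>s)\le C(n/N)s^{-1-\delta}$, and integration gives (\ref{tail}). The case $N=n$ gives uniform integrability. Together with $\EE\zeta_n\ge c$, this provides $c_0$.

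Now fix $K>1$ and an integer $j$ with $p_{jn}\le c_0p_n/K$ for all $n$. Let $x:=\min\{y:p_nV(y)\ge K\}$, so that $x>0$ and $\PP(S_{jn}\ge x)\ge c_0$. For a positive integer $m\le n$ put $k:=\lfloor n/m\rfloor$. Since $2jmk\ge jn$, we have $\PP(S_{2jmk}\ge x)\ge\delta c_0$.

The walk $(S_{ik})_{i\ge0}$ satisfies Condition $A$ with the same $\delta$. By (\ref{reg}), its expected number of record times in $[0,2jm]$ is at most $e(2jm+1)^{1-\delta}\le9jm^{1-\delta}$. To reach $x$ by steps smaller than $x/m$ it needs at least $m$ record times. Hence
\[
\delta c_0\le2jm\,\PP(S_k\ge x/m)+9jm^{-\delta}.
\]
Fix $m$, independently of $n$, so that the last term is at most $\delta c_0/2$. Then for all $n\ge m$,
\[
\PP(\zeta_n\ge K)=\PP(S_n\ge x)\ge\delta\,\PP(S_k\ge x/m)^m\ge\delta\Bigl(\frac{\delta c_0}{4jm}\Bigr)^m ,
\]
as required.

\medskip
Let $L_{n,\infty}:=\inf_{j\ge n}S_j$. We need Tanaka's decomposition (\cite{Ta}; see Lemma 2.6 in \cite{AGKV}). It states that the sequence of points $(j,S_j)$ with $S_j=L_{j,\infty}$ has, under $\PP^+$, the law that the sequence of points $(j,S_j)$ with $j$ a record time has under $\PP$. In particular, if $\iota(n)$ is the first record time not less than $n$, then $L_{n,\infty}$ under $\PP^+$ is distributed as $S_{\iota(n)}$ under $\PP$.

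\begin{lemma}\label{L_phi}
For $n\ge1$ and $t\ge0$,
\begin{equation}
\Phi_n(p_n)\ge\tfrac14,\qquad \EE^+\varphi_t\Bigl(\max_{j\le n}S_j\Bigr)\le4\Phi_n(t). \label{max}
\end{equation}
If $t\le p_n$ and $0\le w\le1$, then, with $\eta:=\delta/2$,
\begin{gather}
\Phi_n(wt)\le Cw^{\eta}\Phi_n(t), \label{power}\\
t\,\Phi_n(t)\le Cp_n\EE\varphi_t^2(S_n). \label{square}
\end{gather}
\end{lemma}

\textbf{Proof.} Under $\PP^+$ the sequence $1/V(S_j)$ is a supermartingale with means $p_j$. By the maximal inequality, $V(L_{n,\infty})\ge1/(2p_n)$ with probability at least $1/2$. Hence
\begin{equation}
\Phi_n(p_n)\ge\EE^+\varphi_{p_n}(L_{n,\infty})\ge\tfrac14 . \label{quarter}
\end{equation}
Stopping when $V(S_j)$ first exceeds $y$ and applying Markov's inequality to $1/V(S_n)$ gives $\PP^+(\max_{j\le n}V(S_j)>y)\le2\PP^+(2V(S_n)>y)$. Integration in $y$ completes the proof of (\ref{max}).

Let $0<t\le p_n$ and choose $N\ge n$ with $p_{N+1}<t\le p_N$, so that $t\ge\delta p_N$. Iterate the stopping time $\iota(n)$ under $\PP$. This produces record times $0=\gamma_0<\gamma_1<\cdots$ which cut the walk into i.i.d.\ pieces. Let $\mathcal N:=\min\{i:\gamma_i\ge N\}$. Then $S_{\iota(N)}\le S_{\gamma_{\mathcal N}}$ and
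\[
\frac1{\EE\mathcal N}\ge\PP(\iota(n)\ge N)=\sum_{j<n}p_j\hat p_{N-1-j}\ge c\,\frac{np_n}{Np_N}.
\]
By (\ref{quarter}), Tanaka's decomposition, subadditivity and Wald's identity,
\[
\frac\delta4\le\EE\varphi_t(S_{\iota(N)})\le\EE\mathcal N\cdot\EE^+\varphi_t(L_{n,\infty})\le C\,\frac{Np_N}{np_n}\,\Phi_n(t).
\]
Combining this with Lemma \ref{L_sand} and (\ref{tail}), we find for $s\ge s_0$
\begin{align}
\PP^+(tV(S_n)>s)&\le Cp_n\EE\bigl[V(S_{2n});\,p_NV(S_{2n})>s\bigr]\notag\\
&\le C\,\frac{np_n}{Np_N}\,s^{-\delta}\le Cs^{-\delta}\Phi_n(t). \label{rel}
\end{align}
Since $\Phi_n(wt)\le\sqrt w\,\Phi_n(t)+\PP^+(tV(S_n)>w^{-1/2})$, this proves (\ref{power}) for $0<w\le s_0^{-2}$. The remaining cases follow from monotonicity and $\Phi_n(0)=0$.

Finally, fix $s\ge s_0$ so large that the right side of (\ref{rel}) is at most $\Phi_n(t)/2$. Then
\[
t\,\Phi_n(t)\le2t\,\EE^+[\varphi_t(S_n);\,tV(S_n)\le s]\le2s\,\EE[\varphi_t^2(S_n);L_n\ge0],
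\]
and Lemma \ref{L_sand} gives (\ref{square}). The lemma is proved.

\medskip
By (\ref{free}) and (\ref{max}), for each fixed $q$ we have, uniformly in $n\ge1$ and $t\ge0$,
\begin{equation}
\Phi_j(t)\asymp\Phi_n(t),\qquad n\le j\le qn. \label{slow}
\end{equation}

\section{Bottleneck percolation}

We compare all three quantities in (\ref{main}) with the survival probability of one percolation process.

Let $U(\sigma)$, $\sigma\ne o$, be independent uniform variables on $(0,1)$, independent of the environment. For an initial height $x\ge0$ put
\[
R(o):=x,\qquad R(\sigma):=\max\{0,R(\sigma^-)+X(\sigma)\}.
\]
Declare the edge $(\sigma^-,\sigma)$ \emph{open} if $U(\sigma)\le\exp(R(\sigma^-)+X(\sigma))$. The set of open edges increases with $x$ and with each of the variables $X(\sigma)$ and $-U(\sigma)$. By induction, $R(\sigma)=S(\sigma)+\max\{x,-L(\sigma)\}$. Given the environment, the edges are independent, and the path to $\sigma$ is open with probability $\min\{1,e^{x+L(\sigma)}\}$.

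Along one path the height, killed at the first closed edge, has the transition operator
\[
Tf(x):=\EE\bigl[\min\{1,e^{x+X}\}\,f(\max\{0,x+X\})\bigr],\qquad x\ge0 .
\]
Let $\mathbf e$ be an independent standard exponential variable. The formulas above show that, for nondecreasing $f\ge0$,
\begin{equation}
\EE[f(x+S_n);L_n\ge-x]\le T^nf(x)\le\EE[f(x+\mathbf e+S_n);L_n\ge-x-\mathbf e]. \label{T}
\end{equation}
Define measures $\nu_n$ by $\nu_n(f):=T^nf(0)$. Since $\EE V(\mathbf e)<\infty$, relations (\ref{min}), (\ref{T}) and the harmonicity of $V$ give
\begin{equation}
\nu_n(1)\le Cp_n,\qquad\nu_n(V)\le C. \label{nu}
\end{equation}

Let $u_\sigma(x)$ be the probability that the percolation on the subtree rooted at $\sigma$, started from height $x$, has an open ray. Put $\theta_\sigma:=u_\sigma(0)$ and $\theta:=\theta_o$. When $R(o)=0$, the vertex $\sigma\in\Gamma_n$ lies on an open ray with probability $\nu_n(u_\sigma)$. Such vertices play the role of the reduced process in \cite{VD}.

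\begin{lemma}\label{L_compare}
We have $\EE\min\{1,\mathcal C\}\le2\theta$ and, for $x\ge0$,
\[
\PP(S\ge-x\text{ along some ray})\le e^x\theta .
\]
\end{lemma}

\textbf{Proof.} Fix the environment and let $R(o)=0$. A ray on which $S\ge-x$ is open with probability at least $e^{-x}$, which gives the second assertion.

If $\mathcal C>0$, Thomson's principle provides a flow with $\mu(o)=1$ and $\sum_{\omega\ne o}\mu(\omega)^2e^{-S(\omega)}=1/\mathcal C$. Sum $\mu(\sigma)e^{-L(\sigma)}$ over the vertices $\sigma\in\Gamma_n$ joined to $o$ by open paths. This sum has mean one and second moment
\[
\sum_{\sigma,\tau\in\Gamma_n}\mu(\sigma)\mu(\tau)e^{-L(\sigma\wedge\tau)}\le\sum_{\omega\in\Gamma}\mu(\omega)^2e^{-S(\omega)}=1+\frac1{\mathcal C},
\]
where $\sigma\wedge\tau$ is the last common ancestor. So an open ray exists with probability at least $\mathcal C/(1+\mathcal C)$. It remains to average over the environment.

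\begin{lemma}\label{L_harnack}
For every tree and every $z\ge0$,
\[
c\,\varphi_\theta(z)\le u_o(z)\le C\varphi_\theta(z).
\]
\end{lemma}

\textbf{Proof.} Let $u^m_\sigma(x)$ be the probability of an open path of length $m$ from $\sigma$ in its subtree, started from height $x$. By local finiteness, $u_\sigma^m$ decreases to $u^\infty_\sigma:=u_\sigma$.

For $z\ge0$ let $l:=\min\{n\ge1:p_nV(z)\le1\}$. Then $\delta\le p_lV(z)\le1$, and $l\to\infty$ as $z\to\infty$. By (\ref{min}),
\begin{equation}
\PP(L_l\ge-y)\ge\frac\delta2\,\frac{V(y)}{V(z)},\qquad0\le y\le z. \label{one}
\end{equation}
For $l\le m\le\infty$ put $\Lambda:=\sum_{\tau\in\Gamma_l}u_\tau^{m-l}$. The union bound gives
\begin{equation}
u_o^m\le T^l\Lambda. \label{up}
\end{equation}

For a bound in the other direction, start each subtree rooted in $\Gamma_l$ from a height $b\ge0$. With probability at least $1-e^{-\Lambda(b)}\ge\frac12\min\{1,\Lambda(b)\}$, one of them has an open path of length $m-l$ from its root. Let $\tau$ be the first such root in a fixed order. This choice is independent of the variables on the first $l$ levels. If $L(\tau)\ge-y$ and $S(\tau)\ge b$, the percolation started from $R(o)=y$ reaches level $m$. Harris's inequality and (\ref{one}) therefore give, for $0\le y\le z$,
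\begin{equation}
u_o^m(y)\ge\frac\delta4\,\frac{V(y)}{V(z)}\,\PP(S_l\ge b)\min\{1,\Lambda(b)\}. \label{down}
\end{equation}

Put $Z_n:=1+V(\mathbf e)+\zeta_n$ and $\varepsilon(K):=\delta^{-1}\sup_n\EE[Z_n;Z_n\ge K]$. By Lemma \ref{L_tail} we can fix $K\ge2$ with $\varepsilon(K)\le\delta\kappa(2)/8$. We then fix $z_0$ so that
\[
\PP(\zeta_l\ge2)\ge\kappa(2),\qquad\PP(\zeta_l\ge K)\ge\kappa(K)\qquad\text{for all }z\ge z_0 .
\]
For finite $N$ define
\[
H_N:=\sup\frac{u_o^m(z)V(y)}{u_o^m(y)V(z)},
\]
where the supremum is over all trees, all $m\le N$, and all $0\le y\le z$ with $z\ge z_0$. It is finite because $u_o^m(y)\ge p_N$. We show that it is bounded in $N$.

If $m<l$, the ratio is at most $2/\delta$ by (\ref{one}). Let $m\ge l$, and put
\[
b:=\min\{x:p_lV(x)\ge K\}>z,\qquad Y:=z+\mathbf e+\max\{0,S_l\}.
\]
Subadditivity gives $p_lV(Y)\le Z_l$. The definition of $H_N$, applied to each subtree, gives $\Lambda(Y)\le H_N\Lambda(z)V(Y)/V(z)$. Using this on the event $\{Y\ge b\}$, we get from (\ref{up}) and (\ref{T})
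\[
u_o^m(z)\le\EE\Lambda(Y)\le\Lambda(b)+\varepsilon(K)H_N\Lambda(z).
\]
Since $u_o^m(z)\le1$ and $\Lambda(z)\le\Lambda(b)$, it follows that
\[
u_o^m(z)\le\min\{1,\Lambda(b)\}+\varepsilon(K)H_N\min\{1,\Lambda(z)\}.
\]
We have $\PP(S_l\ge b)\ge\kappa(K)$ and $\PP(S_l\ge z)\ge\PP(\zeta_l\ge2)\ge\kappa(2)$. Estimating both minima by (\ref{down}) and taking the supremum, we obtain
\[
H_N\le\frac4{\delta\kappa(K)}+\frac{4\varepsilon(K)}{\delta\kappa(2)}H_N\le\frac4{\delta\kappa(K)}+\frac{H_N}2 .
\]
Thus $H_N\le8/(\delta\kappa(K))$. Letting $m\to\infty$, and using $u_o(z)\le u_o(z_0)$ for $z<z_0$, we conclude that for every tree
\begin{equation}
u_o(z)\le C\,\frac{V(z)}{V(y)}\,u_o(y),\qquad0\le y\le z. \label{ratio}
\end{equation}
The case $y=0$, together with $u_o\le1$, is the required upper bound.

For the lower bound take $m=\infty$ and $z\ge z_0$. Monotonicity and (\ref{ratio}) for the subtrees give $\Lambda(x)\le\Lambda(z)(1+CV(x)/V(z))$ for all $x\ge0$. Hence, by (\ref{up}) and (\ref{nu}),
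\[
\theta\le\nu_l(\Lambda)\le C\Lambda(z)/V(z).
\]
Now (\ref{down}) with $y=b=z$ gives $u_o(z)\ge c\,\varphi_\theta(z)$. For $z<z_0$ we have $u_o(z)\ge\theta\ge\varphi_\theta(z)/V(z_0)$. The lemma is proved.

\medskip
Put $\psi(s):=s+s^2/2$ and $a_\sigma:=\nu_{|\sigma|}(\psi(u_\sigma))$. Lemma \ref{L_harnack} applies to every subtree. Together with (\ref{nu}), it allows us to fix $c_1>0$ such that
\begin{equation}
t_\sigma:=c_1a_\sigma\le\min\{\theta_\sigma,p_{|\sigma|}\}\quad\text{for all }\sigma\ne o. \label{t}
\end{equation}
By (\ref{reg}) and (\ref{nu}) we can also fix an integer $q\ge2$ with $\nu_{qn}(1)\le c_0p_n/2$ for all $n\ge1$.

\begin{lemma}\label{L_loss}
Let $|\sigma|=n\ge1$, and let $\tau$ run over the descendants of $\sigma$ in $\Gamma_{qn}$. There are numbers $\ell_\tau$ such that
\[
a_\sigma\le\sum_\tau(a_\tau-\ell_\tau),\qquad c\,a_\tau\Phi_{qn}(t_\tau)\le\ell_\tau\le a_\tau .
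\]
\end{lemma}

\textbf{Proof.} Let $d:=(q-1)n$. The event that an open ray from $\sigma$ passes through $\tau$ is increasing and has probability $T^du_\tau$. By Harris's inequality, $u_\sigma\le1-\prod_\tau(1-T^du_\tau)$. For $s,s'\in[0,1]$,
\[
\psi(s+s'-ss')\le s+s'-ss'+\tfrac12(s+s')^2=\psi(s)+\psi(s').
\]
Consequently $\psi(u_\sigma)\le\sum_\tau\psi(T^du_\tau)$. The Cauchy--Schwarz inequality gives $(T^du_\tau)^2\le T^d1\cdot T^d(u_\tau^2)$. Integrating against $\nu_n$, we obtain the first assertion with
\[
\ell_\tau:=\tfrac12\,\nu_n\bigl((1-T^d1)\,T^d(u_\tau^2)\bigr)\le a_\tau .
\]

Let $I:=\{x:p_nV(x)\ge c_0\}$. By (\ref{T}) and Lemmas \ref{L_sand} and \ref{L_tail}, $\nu_n(I)\ge c_0p_n$. Therefore
\[
\nu_n\bigl((1-T^d1)\mathbf 1_I\bigr)\ge\nu_n(I)-\nu_{qn}(1)\ge c_0p_n/2 .
\]
For $x\in I$ we have $\PP(L_d\ge-x)\ge c$, by (\ref{reg}) and (\ref{min}). Also $u_\tau\ge c\,\varphi_{t_\tau}$, by Lemma \ref{L_harnack} and (\ref{t}). So (\ref{T}) and Harris's inequality give $T^d(u_\tau^2)\ge c\,\EE\varphi_{t_\tau}^2(S_d)$ on $I$. Since $t_\tau\le p_d\le p_n$, relations (\ref{square}) and (\ref{slow}) yield
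\[
\ell_\tau\ge c\,p_d\,\EE\varphi_{t_\tau}^2(S_d)\ge c\,t_\tau\Phi_d(t_\tau)\ge c\,a_\tau\Phi_{qn}(t_\tau),
\]
as required.

\begin{lemma}\label{L_upper}
For every tree, $\theta\le C\Cp(\Gamma)$.
\end{lemma}

\textbf{Proof.} Suppose $\theta>0$ and let $0<\varepsilon<1$. We construct a flow on the levels $1,q,q^2,\ldots$ and extend it to the other levels by additivity. On the first level put
\[
\mu(\tau):=\frac{\varepsilon\theta\,t_\tau}{\sum_{\omega\in\Gamma_1}a_\omega}.
\]
The denominator is at least $\theta$, by the union bound. Hence $\mu(\tau)\le\varepsilon t_\tau$ and $\mu(o)=c_1\varepsilon\theta$. If $|\sigma|=q^k$ and $\mu(\sigma)>0$, divide $\mu(\sigma)$ among the descendants $\tau$ on level $q^{k+1}$ in proportion to $a_\tau-\ell_\tau$. This is possible because, by induction, $\mu(\sigma)>0$ implies $a_\sigma>0$.

Put $w_\sigma:=\mu(\sigma)/t_\sigma$ when $\mu(\sigma)>0$. For $\sigma,\tau$ as above with $\mu(\tau)>0$, Lemma \ref{L_loss} gives $w_\tau\le w_\sigma(1-\ell_\tau/a_\tau)$. In particular, all these numbers are at most $\varepsilon$. By (\ref{power}), Lemma \ref{L_loss} and the inequality $(1-s)^\eta\le1-\eta s$,
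\[
\Phi_{|\tau|}(\mu(\tau))\le Cw_\tau^\eta\,\Phi_{|\tau|}(t_\tau)\le Cw_\sigma^\eta\,\frac{\ell_\tau}{a_\tau}\le C\bigl(w_\sigma^\eta-w_\tau^\eta\bigr).
\]
These bounds telescope along any ray $\xi$, and $\Phi_1(\mu(\xi_1))\le C\varepsilon^\eta$ by (\ref{power}). Since $\mu(\xi_n)$ is nonincreasing, (\ref{slow}) gives
\[
W_\mu(\xi)\le\mu(o)+C\sum_{k\ge0}\Phi_{q^k}(\mu(\xi_{q^k}))\le C\varepsilon^\eta .
\]
This is at most one for some $\varepsilon$ depending only on the law of $X$. Thus $\Cp(\Gamma)\ge c_1\varepsilon\theta$.

\begin{lemma}\label{L_lower}
There are constants $C_1,C_2\ge1$ such that every flow with $W_\mu\le1$ satisfies $\mu(\sigma)\le C_1p_{|\sigma|}$ for all $\sigma$, and
\[
\PP\Bigl(\text{some ray has }S\ge0\text{ and }\sum_{n\ge0}e^{-S(\xi_n)}\le C_2\Bigr)\ge c\,\mu(o).
\]
\end{lemma}

\textbf{Proof.} If $\mu(\xi_n)\ge p_m$ with $1\le m\le n$, then $\mu(\xi_j)\ge p_j$ for $m\le j\le n$, and (\ref{max}) gives $1\ge\frac14\log(n/m)$. Hence $\mu(\xi_n)<p_{\lfloor n/55\rfloor}$ for $n\ge55$. Since also $\mu(o)\le1$, the first assertion follows from (\ref{reg}).

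Fix a ray $\xi$ and put
\[
m_k:=\mu(\xi_{2^k}),\qquad Y_k:=m_kV\Bigl(\max_{j\le2^{k+1}}S_j\Bigr),\qquad k\ge0 .
\]
Comparing $\Phi_{2^k}(m_k)$ with the terms of $W_\mu(\xi)$ for which $2^{k-1}<n\le2^k$, we see from (\ref{slow}) that $\sum_k\Phi_{2^k}(m_k)\le C$. For $\varepsilon\le1/C_1$ use (\ref{max}), (\ref{slow}), and (\ref{power}) with $t=m_k/C_1$. They give
\[
\PP^+\Bigl(\sum_kY_k\ge\frac1\varepsilon\Bigr)\le\sum_k\EE^+\min\{1,\varepsilon Y_k\}\le C\sum_k\Phi_{2^k}(\varepsilon m_k)\le C\varepsilon^\eta .
\]
Fix $\varepsilon$, depending only on the law of $X$, so that this is at most $1/4$. Next,
\[
\EE^+\sum_{j\ge0}e^{-S_j}=\sum_{j\ge0}\EE\bigl[e^{-S_j}V(S_j);L_j\ge0\bigr]<\infty .
\]
Indeed, the sum is the integral of $e^{-x}V(x)$ against the renewal measure of the weak ascending ladder heights, and renewal functions grow at most linearly. Fix $C_2$ with $\PP^+(\sum_je^{-S_j}>C_2)\le1/4$.

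We may assume $\mu(o)>0$. Define a probability $\mathbf Q$ as follows. Choose a ray $\xi$ with law $\mu/\mu(o)$, let $S$ have law $\PP^+$ along it, and let all other increments be independent copies of $X$. On the increments of the first $n$ levels, $\mathbf Q$ has density $M_n/\mu(o)$ with respect to $\PP$, where
\[
M_n:=\sum_{\sigma\in\Gamma_n}\mu(\sigma)V(S(\sigma))\mathbf 1\{L(\sigma)\ge0\}.
\]
By the harmonicity of $V$, the $\mathbf Q$-expectation of $M_n$, given $\xi$ and the increments on it, equals
\[
\sum_{j<n}\bigl(\mu(\xi_j)-\mu(\xi_{j+1})\bigr)V(S(\xi_j))+\mu(\xi_n)V(S(\xi_n))\le1+\sum_kY_k ,
\]
where the $Y_k$ are computed along $\xi$.

Let $F_n$ be the event that some $\sigma\in\Gamma_n$ has $L(\sigma)\ge0$ and $\sum_{\omega\le\sigma}e^{-S(\omega)}\le C_2$. With $\mathbf Q$-probability at least $1/2$, the chosen ray satisfies both $\sum_kY_k<1/\varepsilon$ and $\sum_je^{-S(\xi_j)}\le C_2$. The conditional Markov inequality then gives
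\[
\frac14\le\mathbf Q\bigl(F_n,\ M_n\le2+2/\varepsilon\bigr)\le\frac{2+2/\varepsilon}{\mu(o)}\,\PP(F_n).
\]
The events $F_n$ decrease, and on their intersection local finiteness provides the required ray. The lemma is proved.

\medskip
\textbf{Proof of Theorem \ref{T1}.} Lemmas \ref{L_compare} and \ref{L_upper} bound the first two quantities in (\ref{main}) from above by $C\Cp(\Gamma)$. Lemma \ref{L_lower} bounds them from below by $c\Cp(\Gamma)$, because a ray of resistance at most $C_2$ ensures $\mathcal C\ge1/C_2$.

If $W_\mu\le1$, integration with respect to $\mu$ gives (\ref{energy}). Conversely, let a nonzero flow satisfy (\ref{energy}). Then $W_\mu<\infty$ $\mu$-a.e., and by dominated convergence $W_{\varepsilon\mu}\to0$ $\mu$-a.e.\ as $\varepsilon\to0$. Choose $\varepsilon$ so that $F:=\{W_{\varepsilon\mu}\le1\}$ has positive measure, and let $\mu'$ be the restriction of $\varepsilon\mu$ to $F$. If $\mu'(\xi_n)>0$, some ray in $F$ passes through $\xi_n$, so the partial sum of $W_{\mu'}(\xi)$ up to level $n$ is at most one. Hence $W_{\mu'}\le1$ on all rays, and $\Cp(\Gamma)>0$.

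The existence of a ray of finite resistance is unaffected by changing finitely many increments. If $\Cp(\Gamma)>0$, this event has probability one, by Lemma \ref{L_lower} and Kolmogorov's zero--one law, and it implies transience. If $\Cp(\Gamma)=0$, then $\theta=0$. Lemma \ref{L_compare} then shows that a.s.\ $\mathcal C=0$ and $S$ is bounded below on no ray. The theorem is proved.

\medskip
\textbf{Proof of Theorem \ref{T2}.} By (\ref{weak}) and $p_n\asymp n^{\rho-1}$,
\begin{equation}
\PP(\zeta_n>y)\le Cy^{-1/(1-\rho)},\qquad y\ge1. \label{zeta}
\end{equation}
If $\rho>1/2$, the second moments of $\zeta_n$ are therefore bounded. Together with $\PP(\zeta_n\ge c_0)\ge c_0$, this gives $\EE[\zeta_n\min\{1,s\zeta_n\}]\asymp s$ for $s\le1$. The same reasoning applies to centered increments of finite variance, where $p_n\asymp n^{-1/2}$ and $V(x)\le C(1+|x|)$.

Let $\rho\le1/2$. The limit law is strictly stable, and it has positive jumps, since otherwise $\rho$ would be $0$ or $1/\alpha>1/2$. Multiplying $\lambda_N$ by a constant, we may assume that $\PP(S_N<-\lambda_N)\le\delta/2$ for all $N$. The Markov property at the first passage below $-\lambda_N$ gives $\PP(L_N<-\lambda_N)\le1/2$. Hence $p_NV(\lambda_N)\ge\delta/2$, by (\ref{min}).

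The characterization of domains of attraction \cite[Ch.~XVII, \S5]{Fe} gives $\PP(X>\lambda_N)\ge c/N$. Using (\ref{blocks}) with blocks of one step, we get for $N\ge n$
\[
\PP\Bigl(\zeta_n\ge\frac{\delta p_n}{2p_N}\Bigr)\ge\PP(S_n>\lambda_N)\ge c\,\frac nN .
\]
So the two sides of (\ref{zeta}) are comparable. Integration gives $\EE[\zeta_n\min\{1,s\zeta_n\}]\asymp h(s)$ for $s\le1$. In all three cases, (\ref{free}) and (\ref{max}) now yield
\[
\Phi_n(t)\asymp h\bigl(\min\{1,tn^{1-\rho}\}\bigr).
\]

The function $h$ is increasing and concave, with $h(0)=0$. Hence (\ref{stable}) implies (\ref{energy}). Conversely, transience provides a nonzero flow with $W_\mu\le1$. For this flow $\mu(\sigma)|\sigma|^{1-\rho}$ is bounded, by Lemma \ref{L_lower}, so (\ref{energy}) implies (\ref{stable}).

On a spherically symmetric tree, (\ref{sym}) is (\ref{stable}) for the flow $\mu(\sigma)=1/|\Gamma_{|\sigma|}|$. Conversely, a nonzero flow satisfying (\ref{stable}) may be normalized so that $\mu(o)=1$. The vertices of $\Gamma_n$ with $\mu(\sigma)\ge1/(2|\Gamma_n|)$ then carry at least half of the mass. So level $n$ contributes to (\ref{stable}) at least a quarter of the $n$th term of (\ref{sym}).

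It remains to exclude every gauge when $\rho\le1/2$. Let $s_k\ge0$, $k\ge2$, be a summable sequence with infinitely many positive terms. The numbers
\[
v_n:=\sum_{k:\,2^k\ge n}s_k2^{-k(1-\rho)}
\]
are positive and nonincreasing. Rounding to powers of two, we find a spherically symmetric tree with $|\Gamma_n|\asymp1/v_n$.

This tree is transient if and only if $\sum_kh(s_k)<\infty$. Necessity follows from (\ref{sym}), since $n^{1-\rho}v_n\ge s_k/2$ for $2^{k-1}<n\le2^k$. For sufficiency, note that $h$ is subadditive and that $h(ws)\le Cw^\gamma h(s)$ for $w\le1$ and some $\gamma>0$. Therefore
\[
\sum_n\frac1n\,h(n^{1-\rho}v_n)\le\sum_k\sum_{n\le2^k}\frac1n\,h\bigl(s_k(n2^{-k})^{1-\rho}\bigr)\le C\sum_kh(s_k).
\]

Now fix a gauge $\phi$. Among flows of unit mass, the uniform one minimizes each level sum in (\ref{gauge}). So our tree has positive capacity in gauge $\phi$ if and only if
\[
\sum_ks_kg_k<\infty,\qquad g_k:=2^{-k(1-\rho)}\sum_{2\le n\le2^k}\Delta_n .
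\]
If $(g_k)$ is bounded, take $s_k=1/(k\log^2k)$. Then the capacity is positive, but $\sum_kh(s_k)=\infty$ and the RWRE is recurrent. If $(g_k)$ is unbounded, choose distinct $k_j$ with $g_{k_j}\ge2^j$, put $s_{k_j}=2^{-j}$, and let the other terms vanish. Then the capacity is zero, but the RWRE is transient. The theorem is proved.

\end{document}
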